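\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hypo}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\da}{\partial_a}
\newcommand{\dtau}{\partial_\tau}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Space dependent adhesion with elongation dependent off-rates:\\
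optimal rates and a sharp criterion for the friction limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit $\e\to0$ of fast linkage turnover in a delayed heat equation whose memory kernel solves an age-structured model. Mili\v si\'c and Oelz proved convergence, without a rate, when the off-rate of the linkages is prescribed. In the first part we prove convergence in the maximal regularity norm, for measurable rates and arbitrary bounded domains. The off-rate may depend on the elongation, under a smallness condition. For prescribed Lipschitz rates we obtain the optimal orders of convergence. In the second part we treat the fully coupled model without smallness, in any dimension. For regular limit solutions and prepared data, an $O(\e)$ error estimate, stable under perturbations of the load, holds if and only if an explicit spectral condition is satisfied. The off-rate $\zeta(u)=1+|u|$ always satisfies it. Some condition is needed for convergence itself: we construct an example in which the formal limit problem is uniformly parabolic and the solutions converge to a different function.
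\end{abstract}

\section{Introduction}

\subsection{Biological and mathematical background}

A crawling cell is held to its substrate by protein bonds that form, stretch and break much faster than the cell moves. In the filament based model of the lamellipodium \cite{OSS}, each bond is a spring anchored at a past position of a filament. Let $\e$ be the ratio of the two time scales. If the stiffness of the bonds is of order $1/\e$, the resulting delay operator formally becomes a friction as $\e\to0$.

For a single adhesion point, this limit was justified by Mili\v si\'c and Oelz \cite{MO11,MO15}. Later works treat loads of bounded variation \cite{AM22}, fat tails and asymptotic expansions \cite{AM}, and nonlinear springs \cite{MSc}. The first space dependent result, and our starting point, is \cite{MO18}. There the delay operator is balanced by a Laplacian, and convergence to a heat equation is proved by compactness. This was extended to harmonic maps in \cite{Mi}, and to a fourth order equation by Mili\v si\'c and Souplet \cite{MSo}. The latter paper also obtains strong convergence in the energy space, in the mean square sense in time, and notes that this applies to \cite{MO18}.

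In all these convergence theorems the linkage density does not depend on the unknown position. Real bonds, however, break at a rate that depends on their elongation. The corresponding \emph{fully coupled} model has been solved for fixed $\e$, at a single point in \cite{MO15,MO16} and in one space dimension in \cite{MO18}. To our knowledge its limit as $\e\to0$ has not been established. This limit is the main subject of the present paper.

\subsection{The mathematical framework and the results}

Let $\Omega\subset\RR^n$ be open and bounded, and set $Q_T:=\Omega\times(0,T)$. The position $z_\e$ and the elongation $u_\e(x,a,t):=(z_\e(x,t)-z_\e(x,t-\e a))/\e$ of the bonds of age $a$ satisfy
\begin{equation}\label{eq.z}
\left\{\begin{aligned}
&\int_0^\infty\rho_\e u_\e\,da=\Delta z_\e+\cS_\e, && x\in\Omega,\ 0\le t\le T,\\
&z_\e=0, && x\in\partial\Omega,\ 0\le t\le T,\\
&z_\e=z_p, && x\in\Omega,\ t<0,
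\end{aligned}\right.
\end{equation}
where $\cS_\e$ is a given load. The density of bonds, of total mass $\mu_\e:=\int_0^\infty\rho_\e\,da$, solves
\begin{equation}\label{eq.rho}
\left\{\begin{aligned}
&\e\dt\rho_\e+\da\rho_\e+\zeta_\e(x,a,t,u_\e)\rho_\e=0,\\
&\rho_\e|_{a=0}=\beta_\e(x,t)(1-\mu_\e),\qquad \rho_\e|_{t=0}=\rho_I .
\end{aligned}\right.
\end{equation}
Let $\beta_0,\zeta_0,\cS,z_I$ be the limits of the rates, of the load and of the initial position. At a constant velocity $v$ the elongation is $va$. The steady density and the force it exerts are then
\begin{equation}\label{eq.F}
\rho_v:=\frac{\beta_0P_v}{1+\beta_0\int_0^\infty P_v\,da},\qquad
P_v(a):=e^{-\int_0^a\zeta_0(x,s,t,vs)\,ds},\qquad
F(x,t,v):=v\int_0^\infty a\rho_v\,da .
\end{equation}
Friction laws of this type go back to Schallamach \cite{Sch}; see also \cite{MO15}. The formal limit problem is
\begin{equation}\label{eq.lim}
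F(x,t,\dt z_0)=\Delta z_0+\cS\ \text{ in }Q_T,\qquad z_0|_{\partial\Omega}=0,\qquad z_0(\cdot,0)=z_I .
\end{equation}
If $\zeta_0$ does not depend on $u$, then $F=\mu_1(x,t)v$, where $\mu_1$ is the first moment of the steady density. The main theorem of \cite{MO18} concerns this case. It gives convergence in $C([0,T];L^2(\Omega))$, and weak convergence of $\nabla z_\e$ and $\dt z_\e$.

In the first part we improve this theorem in two ways. Let $L$ be the Lipschitz constant of the off-rate with respect to $u$.
\begin{enumerate}[(i)]
\item If $L=0$, or if $L\|\dt z_0\|_{L^\infty}$ is below a fixed threshold, then $\dt z_\e$ and $\Delta z_\e$ converge strongly in $L^2(Q_T)$, and $z_\e$ converges in $C([0,T];H^1_0(\Omega))$. The rates need only be measurable in $(x,a,t)$, the domain is arbitrary, and the data are not prepared (Theorem \ref{thm.A}).
\item If $L=0$, the rates are Lipschitz in time and $\Delta z_I\in L^2(\Omega)$, then the error is $O(\sqrt\e)$ in these norms and $O(\e)$ in $L^2(Q_T)$. Both orders are optimal (Theorem \ref{thm.rate}).
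\end{enumerate}
One would like to remove the smallness condition, and to prove that \eqref{eq.lim} is the limit whenever it is uniformly parabolic. The second part shows that this statement is false, and identifies the missing condition. It involves the response $K(i\omega)$ of the bonds to a small oscillation of the velocity at frequency $\omega/\e$. Parabolicity only says that $K(0)>0$.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item For regular limit solutions and prepared data, a stable $O(\e)$ estimate holds if and only if $K(0)\ne0$ and $i\omega K(i\omega)\notin(-\infty,0]$ for all real $\omega\neq0$, at every state visited by the limit solution (Theorem \ref{thm.B}).
\item The off-rate $\zeta(u)=1+|u|$ of \cite{MO16,MO18} satisfies this condition at all velocities and for all on-rates (Theorem \ref{thm.abs}).
\item There is a smooth bounded off-rate with $\frac1{12}\le F'\le\frac1{10}$ on $\RR$, and there are admissible data, for which $z_\e$ converges to a function that does not solve \eqref{eq.lim} (Theorem \ref{thm.C}).
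\end{enumerate}

Several of our tools are borrowed. The Lyapunov functional for the density is from \cite{MO11}, the elongation variable from \cite{MO15}, and the energy identity and the elliptic equation for $\dt z_\e$ from \cite{MO18}. We use them in a relative energy argument in the spirit of Dafermos \cite{Da}. The analysis of steady sliding through a frequency response is classical in the mechanics of friction \cite{RR}, and instabilities of sliding bonds are discussed in the physics literature, for instance in \cite{Sens}. The counterexample rests on a bifurcation argument of Crandall--Rabinowitz type \cite{CR}.

Section \ref{sec.hyp} collects the hypotheses, and Section \ref{sec.ex} the bounds and existence results for fixed $\e$. Section \ref{sec.nrj} contains the relative energy estimate, from which (i) and (ii) are deduced in Section \ref{sec.cv}. We prove (iii) and (iv) in Section \ref{sec.full}, and (v) in Section \ref{sec.cex}.

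\section{Notations and hypotheses}\label{sec.hyp}

An integral written without domain is taken over $a\in(0,\infty)$. We write $\|\cdot\|$ for the norm of $L^2(Q_T)$ and $|\cdot|_2$ for that of $L^2(\Omega)$. We set $D(\Delta):=\{\varphi\in H^1_0(\Omega):\Delta\varphi\in L^2(\Omega)\}$ and
\[
\|e\|_X:=\|\dt e\|+\|\Delta e\|+\sup_{0\le t\le T}|\nabla e(t)|_2 .
\]
Constants $C,c>0$ never depend on $\e$.

\begin{hypo}\label{hyp.rates}
The rates are measurable and, for all $\e\ge0$,
\[
0<\beta_m\le\beta_\e\le\beta_M,\qquad 0<\zeta_m\le\zeta_\e\le\zeta_M,\qquad
|\zeta_\e(\cdot,u)-\zeta_\e(\cdot,u')|\le L|u-u'| .
\]
As $\e\to0$, $\beta_\e\to\beta_0$ a.e., and $\zeta_\e(\cdot,u)\to\zeta_0(\cdot,u)$ a.e.\ for every $u\in\RR$.
\end{hypo}

\begin{hypo}\label{hyp.data}
The data $\rho_I$ and $z_p$ may depend on $\e$.
\begin{enumerate}[(i)]
\item $\rho_I\ge0$, and for a.e.\ $x$ one has $0<\mu_m\le\int\rho_I\,da\le1$ and $\int a^2\rho_I\,da\le M_2$.
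\item $z_I\in H^1_0(\Omega)$, and $\pi_\e^2:=\e^{-1}\int_\Omega\int\rho_I\,|z_I(x)-z_p(x,-\e a)|^2\,da\,dx\to0$.
\item $\cS_\e\in H^1(0,T;L^2(\Omega))$ and $\|\cS_\e-\cS\|+\e\|\dt\cS_\e\|\to0$.
\end{enumerate}
\end{hypo}

\begin{rem}
These hypotheses are implied by those of \cite{MO18}, where the positive lower bound $\mu_m$ enters through the constant $\mu_{0,m}$. In particular, if $|z_p(x,t)-z_I(x)|\le C_p(x)|t|$ with $C_p\in L^2(\Omega)$, then $\pi_\e\le C\sqrt\e$.
\end{rem}

A solution of \eqref{eq.z}--\eqref{eq.rho} is a pair with $z_\e|_{[0,T]}\in H^1(0,T;H^1_0(\Omega))$, such that \eqref{eq.z} holds in $H^{-1}(\Omega)$ and \eqref{eq.rho} holds along characteristics. The position may jump at $t=0$. A solution of \eqref{eq.lim} belongs to $H^1(0,T;L^2(\Omega))\cap L^2(0,T;D(\Delta))$. Functions in this space are continuous in $H^1_0(\Omega)$ and satisfy $\frac{d}{dt}|\nabla e|_2^2=-2\int_\Omega\Delta e\,\dt e\,dx$.

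\section{Bounds and existence results}\label{sec.ex}

\subsection{The density of linkages}

The first lemma is a weighted form of the estimate of \cite{MO11}. We state it in the fast time $\tau=t/\e$.

\begin{lem}\label{lem.ren}
Let $\xi(a,\tau)\ge\zeta_m$ and $0\le\beta(\tau)\le\beta_M$, and let $r$ solve
\[
(\dtau+\da+\xi)r=f,\qquad r|_{a=0}=-\beta\int r\,da+j .
\]
Let $\varpi(a)$ be either $1+a$, or $e^{\alpha a}$ with $0\le\alpha\le\zeta_m/2$, and set $\|r\|_\varpi:=\int\varpi|r|\,da$. Then, for $\tau\ge\tau_0$,
\[
\|r(\tau)\|_\varpi\le Ce^{-\zeta_m(\tau-\tau_0)/2}\|r(\tau_0)\|_\varpi
+C\int_{\tau_0}^\tau e^{-\zeta_m(\tau-s)/2}\big(\|f(s)\|_\varpi+|j(s)|\big)\,ds ,
\]
where $C$ depends only on $\zeta_m$ and $\beta_M$.
\end{lem}

\begin{proof}
Set $m:=\int r\,da$ and $H:=|m|+\int|r|\,da$. When the equations for $|m|$ and $\int|r|\,da$ are added, the terms $\beta|m|$ cancel. Since $|r|+r\operatorname{sgn}m\ge0$, we get
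\[
H'\le-\int\xi\,(|r|+r\operatorname{sgn}m)\,da+2\int|f|\,da+2|j|\le-\zeta_mH+2\int|f|\,da+2|j| .
\]
Replacing $1+a$ by the equivalent weight $1+\zeta_ma/2$, we may assume $\varpi(0)=1$ and $0\le\varpi'\le\zeta_m\varpi/2$. Then
$\frac d{d\tau}\|r\|_\varpi+\frac{\zeta_m}2\|r\|_\varpi\le\beta_MH+\|f\|_\varpi+|j|$.
Gronwall's lemma applied to $\|r\|_\varpi+2\beta_MH/\zeta_m$ ends the proof.
\end{proof}

For any measurable off-rate $\zeta$ with values in $[\zeta_m,\zeta_M]$, the solution $\rho$ of \eqref{eq.rho} is non-negative \cite{MO11}, and its mass satisfies $\e\dt\mu=\beta_\e(1-\mu)-\int\zeta\rho\,da$. Decrease $\mu_m$ so that $\mu_m\le\beta_m/(\beta_m+\zeta_M)$. This equation and those for the first two moments give
\begin{equation}\label{eq.mom}
\mu_m\le\mu\le1,\qquad\int(1+a)^2\rho\,da\le C .
\end{equation}
Moreover, if $(\e\dt+\da)w=h(x,t)$ and $w|_{a=0}=0$, then integration along characteristics gives
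\begin{equation}\label{eq.id}
\e\dt\!\int\rho w\,da+\int\zeta\rho w\,da=\mu h,\qquad
\e\dt\!\int\rho w^2da+\int\zeta\rho w^2da=2h\int\rho w\,da .
\end{equation}

\subsection{Existence of the positions}

Set $g:=\dt z_\e$ on $(0,T)$, so that $(\e\dt+\da)u_\e=g$. By \eqref{eq.id}, the time derivative of \eqref{eq.z} reads
\begin{equation}\label{eq.g}
(\mu_\e-\e\Delta)g=\int\zeta_\e\rho_\e u_\e\,da+\e\dt\cS_\e .
\end{equation}

\begin{prop}
Let Assumptions \ref{hyp.rates} and \ref{hyp.data} hold. If $L=0$, then \eqref{eq.z}--\eqref{eq.rho} and \eqref{eq.lim} each have a unique solution. If $L>0$, and if $z_p/(1+|t|)$, $\cS_\e$ and $\dt\cS_\e$ are bounded, then \eqref{eq.z}--\eqref{eq.rho} has a unique solution with bounded velocity.
\end{prop}

\begin{proof}
At $t=0$, \eqref{eq.z} is a linear elliptic problem, which determines $z_\e(0)$ and $u_I:=u_\e|_{t=0}$. A function $g$ then determines $u_\e$ and $\rho_\e$, and \eqref{eq.g} becomes a fixed point equation $g=\Gamma g$. Take $q=2$ if $L=0$. Otherwise take $q=\infty$, and note that $u_I/(1+a)$ is bounded. The operator $(\mu_\e-\e\Delta)^{-1}$ has norm at most $1/\mu_m$ on $L^q(\Omega)$. Two velocities produce elongations that differ by at most $\e^{-1}\int_0^t|g_1-g_2|\,ds$. Lemma \ref{lem.ren} and the resolvent identity therefore give, on bounded sets,
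\[
\|(\Gamma g_1-\Gamma g_2)(t)\|_{L^q}\le C_\e\int_0^t\|g_1-g_2\|_{L^q}\,ds .
\]
Also $\|\Gamma g(t)\|_{L^q}\le C_\e(1+\|\dt\cS_\e(t)\|_{L^q}+\int_0^t\|g\|_{L^q}\,ds)$. Picard iteration and Gronwall's lemma give the global solution.

If $L=0$, then $\mu_1$ lies between two positive constants. Testing with $\dt z_0$ gives uniqueness for \eqref{eq.lim}. It also bounds the Galerkin approximations built on the eigenfunctions of $\Delta$, which gives existence.
\end{proof}

\section{Energy estimates}\label{sec.nrj}

In this section Assumptions \ref{hyp.rates} and \ref{hyp.data} hold, $(z_\e,\rho_\e)$ solves \eqref{eq.z}--\eqref{eq.rho}, and $z_0$ solves \eqref{eq.lim}. We set $v:=\dt z_0$, extended by zero for $t<0$, and
\[
e:=z_\e-z_0,\qquad h:=\dt e .
\]

\subsection{The initial jump}

\begin{lem}\label{lem.init}
The quantity $I_\e:=\e^{-1/2}|e(0)|_2+|\nabla e(0)|_2+\pi_\e$ tends to zero, and $\e\int_\Omega\int\rho_Iu_I^2\,da\,dx\le I_\e^2$. For every $\varphi\in D(\Delta)$,
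\[
I_\e\le C\big(|\nabla(z_I-\varphi)|_2+\sqrt\e\,|\Delta\varphi|_2+\sqrt\e\,|\cS_\e(0)|_2+\pi_\e\big).
\]
\end{lem}

\begin{proof}
We have $u_I=e(0)/\e+u_p$, where $u_p:=(z_I-z_p(\cdot,-\e a))/\e$. This gives the bound on $u_I$. At $t=0$, equation \eqref{eq.z} reads
\[
\e^{-1}\mu_\e(0)e(0)-\Delta e(0)=\Delta(z_I-\varphi)+\Delta\varphi+\cS_\e(0)-\int\rho_Iu_p\,da .
\]
Testing with $e(0)$ gives the estimate. Finally, $D(\Delta)$ is dense in $H^1_0(\Omega)$, and $\e|\cS_\e(0)|_2^2\le C\|\cS_\e\|\,(\e\|\cS_\e\|+\e\|\dt\cS_\e\|)\to0$.
\end{proof}

\subsection{A relative energy inequality}

We compare the true bonds with those that the limit motion would create. Set
\[
\bar u(x,a,t):=\int_0^av(x,t-\e s)\,ds,\qquad\bar\zeta:=\zeta_\e(x,a,t,\bar u).
\]
Let $\bar\rho$, of mass $\bar\mu$, solve \eqref{eq.rho} with the off-rate $\bar\zeta$. We define
\begin{gather*}
w:=u_\e-\bar u,\qquad \cD^2:=\int_{Q_T}\int\rho_\e w^2\,da\,dx\,dt,\qquad
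\Theta_\e:=\inf_{\varphi\in L^2(0,T;H^1_0)}\big(\|v-\varphi\|+\sqrt\e\|\nabla\varphi\|\big),\\
R_1:=\cS_\e-\cS+F(x,t,v)-\int\bar\rho\bar u\,da,\qquad
R_2:=\e\dt\cS_\e+\int\bar\zeta\bar\rho\bar u\,da-\bar\mu v .
\end{gather*}

\begin{prop}\label{prop.rel}
There are $c_0,C>0$, depending only on $\beta_m,\beta_M,\zeta_m,\zeta_M,\mu_m,M_2$, with the following property. If $L=0$, or if $L\|v\|_{L^\infty(Q_T)}\le c_0$, then
\[
\|e\|_X+\cD\le C\big(I_\e+\Theta_\e+\|R_1\|+\|R_2\|\big).
\]
\end{prop}

\begin{proof}
Let $\ell:=L\|v\|_{L^\infty}$, with $\ell:=0$ if $L=0$, and assume $\ell\le1$. Then $L|\bar u|\le\ell a$. We write $\rho,\mu,\zeta$ for $\rho_\e,\mu_\e,\zeta_\e(\cdot,u_\e)$.

\emph{The density.} The difference $r:=\rho-\bar\rho$ vanishes at $t=0$. It solves the system of Lemma \ref{lem.ren} with $\xi=\bar\zeta$, $j=0$ and $f=(\bar\zeta-\zeta)\rho$. By \eqref{eq.mom}, $\int(1+a)|f|\,da\le CL(\int\rho w^2da)^{1/2}$. Young's convolution inequality gives $\|\int(1+a)|r|\,da\|\le CL\cD$, and hence
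\begin{equation}\label{eq.r}
\Big\|\int|r|\,(|\bar u|+|v|)\,da\Big\|\le C\ell\,\cD .
\end{equation}

\emph{The velocity.} Let $G$ be the right-hand side of \eqref{eq.g}. Then
\[
G-\mu v=\int\zeta\rho w\,da+\int(\zeta-\bar\zeta)\rho\bar u\,da+\int r(\bar\zeta\bar u-v)\,da+R_2 .
\]
The second term is at most $\ell\int a\rho|w|\,da$ in absolute value, so $\|G-\mu v\|\le C\cD+\|R_2\|$. For $\varphi\in L^2(0,T;H^1_0)$ we have
$(\mu-\e\Delta)(g-\varphi)=(G-\mu v)+\mu(v-\varphi)+\e\Delta\varphi$.
Testing with $g-\varphi$ and optimising in $\varphi$, we find
\begin{equation}\label{eq.h}
\|h\|\le C(\cD+\|R_2\|+\Theta_\e).
\end{equation}

\emph{The energy.} Subtracting \eqref{eq.lim} from \eqref{eq.z} gives
\begin{equation}\label{eq.force}
\int\rho w\,da=\Delta e+R_1-\int r\bar u\,da .
\end{equation}
Since $(\e\dt+\da)w=h$ and $w|_{t=0}=u_I$, the second identity in \eqref{eq.id} yields
\[
\frac d{dt}\Big(\e\int_\Omega\!\int\rho w^2\,da\,dx+|\nabla e|_2^2\Big)+\int_\Omega\!\int\zeta\rho w^2\,da\,dx
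=2\int_\Omega h\Big(R_1-\int r\bar u\,da\Big)dx .
\]
By Lemma \ref{lem.init}, \eqref{eq.r} and \eqref{eq.h},
\[
\sup_t|\nabla e|_2^2+\cD^2\le CI_\e^2+C(\cD+\|R_2\|+\Theta_\e)(\|R_1\|+\ell\cD).
\]
For small $\ell$ the term $C\ell\cD^2$ is absorbed on the left. Then \eqref{eq.h} and \eqref{eq.force} bound $\|\dt e\|$ and $\|\Delta e\|$.
\end{proof}

\section{The limit as $\e$ goes to zero}\label{sec.cv}

\subsection{Convergence of the linkages}

Set $\xi:=\zeta_0(x,a,t,av(x,t))$, and let $\rho_0$ be the steady density \eqref{eq.F} at the velocity $v(x,t)$. The function
\[
\Xi_\e:=\int(1+a)\big(|\bar\rho-\rho_0|+|\bar\zeta-\xi|\rho_0\big)\,da
\]
is uniformly bounded on $Q_T$, by \eqref{eq.mom}.

\begin{lem}\label{lem.cons}
One has $\Xi_\e\to0$ in $L^1(Q_T)$, and
\[
\|R_1\|+\|R_2\|\le C\Big(\|\cS_\e-\cS\|+\e\|\dt\cS_\e\|+\|v\,\Xi_\e\|+\int_0^\infty\frac{\|v(\cdot,\cdot-\e s)-v\|}{(1+s)^2}\,ds\Big).
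\]
\end{lem}

\begin{proof}
By \eqref{eq.mom}, $\int_s^\infty\bar\rho\,da\le C(1+s)^{-2}$. Hence
\begin{equation}\label{eq.tail}
\int\bar\rho\,|\bar u-av|\,da\le C\int_0^\infty\frac{|v(x,t-\e s)-v(x,t)|}{(1+s)^2}\,ds .
\end{equation}
Together with the identities $F(x,t,v)=v\int a\rho_0\,da$ and $\int a\xi\rho_0\,da=\int\rho_0\,da$, this gives the estimate.

For each $a$, $\bar u\to av$ in $L^2(Q_T)$, so that $\bar\zeta\to\xi$ locally in measure. Let $\beta^\delta,\xi^\delta$ be mollifications in time of $\beta_0,\xi$ that keep the same bounds. Let $\rho^\delta$, of mass $\mu^\delta$, be the corresponding steady density. Then $\rho^\delta\le\beta_Me^{-\zeta_ma}$ and $|\dt\rho^\delta|\le C_\delta(1+a)e^{-\zeta_ma}$. Apply Lemma \ref{lem.ren} to $\bar\rho-\rho^\delta$, with
\begin{equation}\label{eq.src}
f=-\e\dt\rho^\delta+(\xi^\delta-\bar\zeta)\rho^\delta,\qquad j=(\beta_\e-\beta^\delta)(1-\mu^\delta).
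\end{equation}
After integration over $Q_T$,
\[
\limsup_{\e\to0}\int_{Q_T}\!\int(1+a)|\bar\rho-\rho^\delta|\le C\int_{Q_T}\Big(|\beta_0-\beta^\delta|+\int(1+a)e^{-\zeta_ma}|\xi-\xi^\delta|\,da\Big).
\]
As $\delta\to0$, the right-hand side and $\int_{Q_T}\int(1+a)|\rho^\delta-\rho_0|$ tend to zero by dominated convergence.
\end{proof}

\subsection{Convergence of the positions}

\begin{thm}\label{thm.A}
Let Assumptions \ref{hyp.rates} and \ref{hyp.data} hold, and let $z_0$ solve \eqref{eq.lim}. Suppose that $L=0$, or that $L\|\dt z_0\|_{L^\infty(Q_T)}\le c_0$, where $c_0$ is the constant of Proposition \ref{prop.rel} and does not depend on $n$, $\Omega$ or $T$. Then any solutions of \eqref{eq.z}--\eqref{eq.rho} satisfy
\[
\|\dt(z_\e-z_0)\|+\|\Delta(z_\e-z_0)\|+\sup_{0\le t\le T}|\nabla(z_\e-z_0)(t)|_2\longrightarrow0 .
\]
\end{thm}

\begin{proof}
We have $I_\e\to0$ by Lemma \ref{lem.init}, and $\Theta_\e\to0$ by density. By Lemma \ref{lem.cons}, dominated convergence and the continuity of translations in $L^2$, also $R_1,R_2\to0$ in $L^2(Q_T)$. Proposition \ref{prop.rel} concludes.
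\end{proof}

\begin{thm}\label{thm.rate}
Let Assumptions \ref{hyp.rates} and \ref{hyp.data} hold with $L=0$. Suppose that $\dt\beta_0$ and $\dt\zeta_0$ are bounded, that $\cS_\e=\cS$, that $z_I\in D(\Delta)$ and that $\pi_\e\le C\sqrt\e$. Set $\delta_\e:=\|\beta_\e-\beta_0\|_{L^\infty}+\|\zeta_\e-\zeta_0\|_{L^\infty}$. Then
\[
\|z_\e-z_0\|_X\le C(\sqrt\e+\delta_\e),\qquad\|z_\e-z_0\|_{L^2(Q_T)}\le C(\e+\delta_\e).
\]
Neither power of $\e$ can be improved.
\end{thm}

\begin{proof}
\emph{The first estimate.} The coefficient $\mu_1$ is Lipschitz in time. The velocity solves $\dt(\mu_1v)=\Delta v+\dt\cS$, with $\mu_1v(0)=\Delta z_I+\cS(0)\in L^2(\Omega)$. The usual energy estimate on the Galerkin approximations gives $v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. Thus $\Theta_\e\le C\sqrt\e$ and $\mu_1v\in H^1(0,T;H^{-1})$. Pairing the increment of $\mu_1v$ over a time $s$ with that of $v$, and using the $L^\infty(0,T;L^2)$ bound on $(0,s)$, we get $\|v(\cdot,\cdot-s)-v\|^2\le Cs$.

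Here $\bar\rho=\rho_\e$, and \eqref{eq.src} can be used without mollification. It gives
\begin{equation}\label{eq.Xi}
\Xi_\e\le C\big(e^{-\zeta_mt/2\e}+\e+\delta_\e\big).
\end{equation}
Finally $I_\e\le C\sqrt\e$, by Lemma \ref{lem.init} with $\varphi=z_I$. Lemma \ref{lem.cons} and Proposition \ref{prop.rel} now give $\|e\|_X+\cD\le C(\sqrt\e+\delta_\e)$. In particular $\|g\|+\|\int\rho_\e|u_\e|\,da\|\le C$, by \eqref{eq.tail}.

\emph{The second estimate.} We weight the bonds by their expected remaining lifetime,
\[
\vartheta(x,a,t):=\int_a^\infty e^{-\int_a^s\zeta_0(x,s',t)\,ds'}\,ds .
\]
(A related weight gives the invariant used in \cite{MSo}.) The functions $\vartheta$ and $\dt\vartheta$ are bounded, $\da\vartheta=\zeta_0\vartheta-1$, and $\int\vartheta\rho_0\,da=\mu_1$. With $B:=\int\vartheta\rho_\e u_\e\,da$, we find
\begin{gather*}
\mu_1\dt e-\Delta e=\mu_1g-\int\rho_\e u_\e\,da=\e\dt B+R_3,\\
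R_3:=g\int\vartheta(\rho_0-\rho_\e)\,da-\int\big(\e\dt\vartheta+(\zeta_0-\zeta_\e)\vartheta\big)\rho_\e u_\e\,da .
\end{gather*}
We have $\int_0^Te^{-\zeta_mt/2\e}|g|_2\,dt\le C\e\sup_t|v|_2+C\sqrt\e\|h\|$. By \eqref{eq.Xi} and the first estimate, $\int_0^T|R_3|_2\,dt\le C(\e+\delta_\e)$.

Let $\varphi$ solve $-\dt(\mu_1\varphi)-\Delta\varphi=e$, with Dirichlet conditions and $\varphi(T)=0$. Then $\|\varphi\|_X\le C\|e\|$ and
\[
\|e\|^2=\int_\Omega\big((\mu_1e-\e B)\varphi\big)(x,0)\,dx+\int_{Q_T}(R_3\varphi-\e B\dt\varphi)\,dx\,dt .
\]
Lemma \ref{lem.init} gives $|e(0)|_2+\e|B(0)|_2\le C\e$, and $\|B\|\le C$. The second estimate follows.

\emph{Optimality.} Take $\zeta\equiv1$, a constant $\beta$, $\cS=0$ and $\rho_I=\mu_Ie^{-a}$. Let $z_p=z_I$ with $-\Delta z_I=\lambda z_I$. Then $z_\e=y(t)z_I$, where, by \eqref{eq.g},
\[
(\mu_\e+\e\lambda)y'=-\lambda y,\qquad y(0)=\frac{\mu_I}{\mu_I+\e\lambda},\qquad
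\mu_\e=\mu_1+(\mu_I-\mu_1)e^{-(1+\beta)t/\e},
\]
and $\mu_1=\beta/(1+\beta)$. If $\mu_I=\mu_1$, the error in $L^2(Q_T)$ is exactly of order $\e$. If $\mu_I\ne\mu_1$, then $|h(t)|_2\ge c$ on $(0,\e)$, so that $\|h\|\ge c\sqrt\e$.
\end{proof}

\section{The fully coupled problem without smallness}\label{sec.full}

In this section Assumptions \ref{hyp.rates} and \ref{hyp.data} are replaced by the following ones.

\begin{hypo}\label{hyp.full}
The boundary of $\Omega$ is of class $C^2$, and:
\begin{enumerate}[(i)]
\item $\zeta_\e=\zeta(u)\ge\zeta_m>0$ is Lipschitz on $\RR$ and $C^1$ on $\RR\setminus\{0\}$. It need not be bounded.
\item $\beta_\e=\beta\in C(\overline{Q_T})$ is positive, and $\dt\beta$, $\cS$, $\dt\cS$ are bounded.
\item Problem \eqref{eq.lim} has a solution whose velocity $v:=\dt z_0$ is in $C(\overline{Q_T})$, with $\dt v$ bounded.
\item The data are prepared: $z_p(x,t)=z_I(x)+t\,v(x,0)$, and $\rho_I$ is the steady density \eqref{eq.F} at $t=0$ for the velocity $v(x,0)$.
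\end{enumerate}
\end{hypo}

We extend $v$ and $\beta$ to $t<0$ by their initial values. We write $F(v,\beta)$ for the friction law, and $\beta_m,\beta_M$ for the extreme values of $\beta$.

\subsection{The force as a functional of the velocity}

Here $x$ is a parameter and we work in the fast time. An \emph{input} is a pair of measurable functions of $\tau\in\RR$ with $|g|\le V$ and $\beta_m\le\beta\le\beta_M$. Constants may depend on $V$. Set $u(a,\tau):=\int_0^ag(\tau-s)\,ds$. The problem
\[
(\dtau+\da+\zeta(u))\rho=0,\qquad\rho|_{a=0}=\beta\Big(1-\int\rho\,da\Big),\qquad\tau\in\RR,
\]
has exactly one solution with $0\le\rho\le\beta_Me^{-\zeta_ma}$. To see this, start from $\rho=0$ at a time $\tau_0$, let $\tau_0\to-\infty$, and use Lemma \ref{lem.ren}. Omitting $\beta$ from the notation, we define the causal functionals
\begin{gather*}
\mu[g]:=\int\rho\,da,\qquad\cF[g]:=\int\rho u\,da,\qquad\cZ[g]:=\int\zeta(u)\rho u\,da,\\
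\cN[g]:=(1+\dtau)\cF[g]=\mu[g]\,g+\cF[g]-\cZ[g].
\end{gather*}
The last equality is \eqref{eq.id}. With $\kappa:=\zeta_m/4$, we measure the past of a function by
\[
|h|_\kappa(\tau):=\int_0^\infty e^{-\kappa s}|h(\tau-s)|\,ds,\qquad\text{so that}\quad|h|_\kappa(\tau-s)\le e^{\kappa s}|h|_\kappa(\tau)\ \text{ for }s\ge0 .
\]

A \emph{state} is a constant input $(v_*,\beta_*)$. Let $\rho_*$, $\mu_*$ and $P$ be its density, mass and survival function, as in \eqref{eq.F}. Set $\zeta_*(a):=\zeta(v_*a)$ and $\zeta_*'(a):=\zeta'(v_*a)$, with $\zeta_*':=0$ if $v_*=0$. To a bounded function $h$ we associate $w:=\int_0^ah(\tau-s)\,ds$, and the solution $\dot r$, bounded in the norms of Lemma \ref{lem.ren}, of
\begin{equation}\label{eq.lin}
(\dtau+\da+\zeta_*)\dot r=-\zeta_*'\rho_*w,\qquad\dot r|_{a=0}=-\beta_*\int\dot r\,da .
\end{equation}
The function $G(u):=(1-\zeta(u))u$ is $C^1$ on $\RR$. The linearisation of $\cN$ at the state is
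\begin{equation}\label{eq.A}
\cA_*h:=(1+\dtau)\int(\rho_*w+v_*a\dot r)\,da=\mu_*h+\int\big(v_*\dot r+G'(v_*a)\rho_*w+G(v_*a)\dot r\big)\,da .
\end{equation}

\begin{lem}\label{lem.fun}
Consider two inputs $(g_i,\beta_i)$, $i=1,2$, and set $h:=g_1-g_2$.
\begin{enumerate}[(i)]
\item One has $\mu[g_i]\ge c>0$. The values of each of $\mu$, $\cF$, $\cZ$ at the two inputs differ by at most $C(|h|_\kappa+|\beta_1-\beta_2|_\kappa)$.
\item The operator $\cA_*-\mu_*$ is the convolution with a causal kernel bounded by $Ce^{-\kappa s}$.
\item For every state and every $\eta>0$ there is $\delta>0$ with the following property. If $\beta_1=\beta_2=\beta$, and if $|g_i-v_*|\le\delta$ and $|\beta-\beta_*|\le\delta$ on $[\tau-1/\delta,\tau]$, then
\[
\big|\cN[g_1]-\cN[g_2]-\cA_*h\big|(\tau)\le\eta\,\big(|h(\tau)|+|h|_\kappa(\tau)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\|r\|_{(\alpha)}:=\int e^{\alpha a}|r|\,da$. Note that $\zeta(u_i)\le C(1+a)$, and that $w=u_1-u_2$ satisfies $|w|\le e^{\kappa a}|h|_\kappa$.

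(i) We have $|\dtau\mu|\le C$. If $\mu(\tau)\le1/4$, then $\mu\le1/2$ on $[\tau-c,\tau]$, and so $\mu(\tau)\ge\frac12\beta_m\int_0^ce^{-C(a+a^2)}da$. This is the lower bound. Next, $r:=\rho_1-\rho_2$ solves
\[
(\dtau+\da+\zeta(u_2))r=-\zeta_{12}\rho_1w,\qquad r|_{a=0}=-\beta_2\int r\,da+(\beta_1-\beta_2)(1-\mu[g_1]),
\]
where $\zeta_{12}$ is the mean of $\zeta'$ between $u_1$ and $u_2$ (zero if $u_1=u_2=0$). Lemma \ref{lem.ren} gives
\begin{equation}\label{eq.rk}
\|r\|_{(2\kappa)}\le C\big(|h|_\kappa+|\beta_1-\beta_2|_\kappa\big),
\end{equation}
and (i) follows.

(ii) In the same way $\|\dot r\|_{(2\kappa)}\le C|h|_\kappa$. Thus $|\cA_*h-\mu_*h|\le C|h|_\kappa$, and $\cA_*$ is linear and commutes with translations.

(iii) Let $G_{12}$ be the mean of $G'$ between $u_1$ and $u_2$. Then
\begin{equation}\label{eq.dN}
\cN[g_1]-\cN[g_2]=\mu[g_1]h+\int\big(g_2r+G_{12}\rho_1w+G(u_2)r\big)\,da .
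\end{equation}
Below, $o(1)$ refers to $\delta\to0$ and is uniform with respect to the inputs. Fix $s\ge0$. At the time $\tau-s$ we have $|u_i-v_*a|\le\delta a$ for $a\le1/\delta-s$, and $\|\rho_1-\rho_*\|_{(2\kappa)}=o(1)$ by \eqref{eq.rk}. Comparing \eqref{eq.dN} with \eqref{eq.A} term by term, and setting $q:=r-\dot r$, we obtain
\[
\cN[g_1]-\cN[g_2]-\cA_*h=\int\big(v_*+G(v_*a)\big)q\,da+o(1)\big(|h|+|h|_\kappa\big)
\]
at the time $\tau$. If $v_*=0$, the integral vanishes and we are done.

If $v_*\ne0$, then $q$ solves the system of Lemma \ref{lem.ren} with $\xi=\zeta_*$, on-rate $\beta_*$, and
\[
f=(\zeta_*-\zeta(u_2))r-(\zeta_{12}\rho_1-\zeta_*'\rho_*)w,\qquad j=(\beta_*-\beta)\int r\,da .
\]
By \eqref{eq.rk}, $\|f\|_{(\kappa)}+|j|\le C|h|_\kappa$ at all times. At the time $\tau-s$, with $s$ fixed, $\zeta_{12}\to\zeta_*'$ for each $a>0$, and the same quantity is $o(1)|h|_\kappa(\tau-s)$. Lemma \ref{lem.ren} and dominated convergence in $s$ give $\|q(\tau)\|_{(\kappa)}=o(1)|h|_\kappa(\tau)$. Since $|G(v_*a)|\le C(1+a)^2$, this ends the proof.
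\end{proof}

\subsection{Stable states}

For $h=e^{\lambda\tau}$ we have $w=e^{\lambda\tau}w_\lambda$ and $\dot r=e^{\lambda\tau}r_\lambda$, where
\begin{gather*}
w_\lambda(a):=\frac{1-e^{-\lambda a}}\lambda,\qquad
J_\lambda(a):=\int_0^a\zeta_*'(s)e^{-\lambda(a-s)}w_\lambda(s)\,ds,\qquad
\hat P(\lambda):=\int Pe^{-\lambda a}da,\\
r_\lambda:=\frac{\beta_*\int\rho_*J_\lambda\,da}{1+\beta_*\hat P(\lambda)}\,Pe^{-\lambda a}-\rho_*J_\lambda .
\end{gather*}
For $\re\lambda\ge-\kappa$ the function $Pe^{-a\re\lambda}$ is strictly decreasing, so $\hat P(\lambda)$ is real only when $\lambda$ is real, and then it is positive. Moreover $\hat P\to0$ at infinity. Hence $|1+\beta_*\hat P|\ge c$ on this half-plane.

\begin{defi}\label{def.stable}
The \emph{response} of the state $(v_*,\beta_*)$ is
\[
K(\lambda):=\int\big(\rho_*w_\lambda+v_*a\,r_\lambda\big)\,da .
\]
The state is \emph{stable} if $K(0)\ne0$ and $i\omega K(i\omega)\notin(-\infty,0]$ for every real $\omega\ne0$.
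\end{defi}

The symbol of $\cA_*$ is $b(\lambda):=(1+\lambda)K(\lambda)$, and $K(0)=\partial_vF(v_*,\beta_*)$ by Lemma \ref{lem.fun}(iii). The equation $i\omega K(i\omega)=-k^2$ is the dispersion relation of the undamped waves $e^{i(\omega t/\e+kx_1/\sqrt\e)}$.

For $\re\lambda\ge-\kappa$ we have $|w_\lambda|+|J_\lambda|\le C(1+a)^2e^{\kappa a}/(1+|\lambda|)$. By \eqref{eq.A} and Cauchy's estimate,
\begin{equation}\label{eq.sym}
|b(\lambda)-\mu_*|+|b'(\lambda)|\le\frac C{1+|\lambda|}\qquad\text{for }\re\lambda\ge0 .
\end{equation}

\begin{lem}\label{lem.sector}
If the state is stable, then $K(0)>0$, and there are $c>0$ and $\theta<\pi$ such that $|b(\lambda)|\ge c$ and $|\arg(\lambda K(\lambda))|\le\theta$ for $\re\lambda\ge0$, $\lambda\ne0$.
\end{lem}

\begin{proof}
The function $\Phi(\lambda):=\lambda K(\lambda)$ tends to $\mu_*>0$ at infinity. For $k>0$, the image of the imaginary axis under $\Phi+k^2$ is a closed curve that avoids $(-\infty,0]$. By the argument principle, $\Phi+k^2$ has no zero in $\re\lambda>0$. So $\Phi$ omits $(-\infty,0)$ there, and being an open map it also omits $0$. In particular $\Phi>0$ on $(0,\infty)$, whence $K(0)>0$. Near the origin $\arg\Phi$ is then close to $\arg\lambda$, and near infinity it is close to $0$. Compactness and \eqref{eq.sym} give both bounds.
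\end{proof}

\subsection{Maximal regularity at a stable state}

From now on the functionals above act on functions of $(x,t)$, for each $x$, in the variable $\tau=t/\e$. For instance, $|h|_\kappa(x,t)=\int_0^\infty e^{-\kappa s}|h(x,t-\e s)|\,ds$. We write $\|\cdot\|_{p,t}$ for the norm of $L^p(\Omega\times(0,t))$.

We use two known facts, valid for $1<p<\infty$. First, for the Dirichlet Laplacian on $L^p(\Omega)$ and any $\theta<\pi$, the family $\{m(m-\Delta)^{-1}:m\ne0,\ |\arg m|\le\theta\}$ is $\mathcal R$-bounded \cite{DHP}. Second, let $M\in C^1(\RR\setminus\{0\};\mathcal L(L^p(\Omega)))$ be such that $\{M(\omega)\}$ and $\{\omega M'(\omega)\}$ are $\mathcal R$-bounded. Then $M$ is a Fourier multiplier on $L^p(\RR;L^p(\Omega))$, with norm controlled by the two $\mathcal R$-bounds \cite{We}. Recall that $\mathcal R$-boundedness is preserved by sums, products and multiplication by bounded scalars.

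\begin{prop}\label{prop.frozen}
For a stable state and $1<p<\infty$, there is $C_*$, independent of $\e$ and $t$, with the following property. Let $h\in L^p(0,t;W^{2,p}\cap W^{1,p}_0)$ be extended by zero to negative times, and set $y:=\e h+\int_0^{\,\cdot}h\,ds$. Then
\[
\|h\|_{p,t}+\|\Delta y\|_{p,t}\le C_*\|\cA_*h-\Delta y\|_{p,t}.
\]
\end{prop}

\begin{proof}
Let $f:=\cA_*h-\Delta y$. After applying $(\mu_*-\e\Delta)^{-1}$, this is a Volterra equation of the second kind for $h$, with bounded operator coefficients. Extend $f$ by zero beyond $t$ and solve this equation on $(0,\infty)$. The solution grows at most exponentially and coincides with $h$ on $(0,t)$. Its Laplace transform is $M(\lambda)\hat f(\lambda)$, where
\[
M(\lambda):=\frac{X(\lambda)}{b(\e\lambda)},\qquad X:=m(m-\Delta)^{-1},\qquad m(\lambda):=\lambda K(\e\lambda).
\]
By Lemma \ref{lem.sector}, $|\arg m|\le\theta$, and $M$ is bounded and holomorphic in $\re\lambda>0$. So the solution is obtained from $f$ by the Fourier multiplier $M(i\omega)$. On the imaginary axis,
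\[
\lambda X'=\frac{\lambda m'}m(X-X^2),\qquad\frac{\lambda m'}m=\frac1{1+\e\lambda}+\frac{\e\lambda\,b'(\e\lambda)}{b(\e\lambda)},
\]
and both fractions on the right are bounded uniformly in $\e$, by \eqref{eq.sym} and Lemma \ref{lem.sector}. The two facts above give $\|h\|_{p,t}\le C\|f\|_{p,t}$. Finally $\Delta y=\cA_*h-f$, and $\cA_*$ is bounded on $L^p$ uniformly in $\e$.
\end{proof}

\subsection{A necessary and sufficient condition}

We consider loads $\cS_\e=\cS+\sigma$, where $\sigma$ and $\dt\sigma$ are bounded and $\sigma(\cdot,0)=0$. We set $\sigma^*:=\sigma+\e\dt\sigma$. The norm of $W^{2,1}_p(Q_T)$ controls one time derivative and two space derivatives in $L^p$.

\begin{thm}\label{thm.B}
Let Assumptions \ref{hyp.full} hold and let $n+2<p<\infty$. The following are equivalent.
\begin{enumerate}[(a)]
\item The state $(\dt z_0(x,t),\beta(x,t))$ is stable for every $(x,t)\in\overline{Q_T}$.
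\item There are $C,\e_0>0$ such that, whenever $\e<\e_0$ and $\|\sigma^*\|_{L^\infty}\le\sqrt\e$, problem \eqref{eq.z}--\eqref{eq.rho} has a unique solution with bounded velocity on $[0,T]$, and
\[
\|z_\e-z_0\|_{W^{2,1}_p(Q_T)}\le C\big(\e+\|\sigma^*\|_{L^p(Q_T)}\big).
\]
\end{enumerate}
In particular, under (a) and with $\cS_\e=\cS$, one has $|z_\e-z_0|+|\nabla(z_\e-z_0)|\le C\e$ on $Q_T$.
\end{thm}

\begin{proof}
\emph{Step 1: the error equation.} Since the data are prepared, $z_\e(0)=z_I$. Set $e:=z_\e-z_0$, $h:=\dt e$ and $y:=e+\e h$, all extended by zero to $t<0$. The problem becomes
\begin{equation}\label{eq.err}
\cF[v+h]-\cF[v]-\Delta e=R:=F(v,\beta)-\cF[v]+\sigma ,
\end{equation}
and $R(0)=0$. Applying $1+\e\dt$ or $\e\dt$, we get two equivalent forms:
\begin{align}
&\cN[v+h]-\cN[v]-\Delta y=R^*:=R+\e\dt R,\label{eq.err1}\\
&(\mu[v+h]-\e\Delta)h=\e\dt R-\cB[h],\qquad\cB[h]:=(\mu[v+h]-\mu[v])v-\cZ[v+h]+\cZ[v].\label{eq.err2}
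\end{align}
Compare the input $(v,\beta)$ with the state equal to its present value. Lemma \ref{lem.fun}(i) gives $|\cN[v]-F(v,\beta)|\le C\e$, and also shows that $F$ is locally Lipschitz. Therefore
\begin{equation}\label{eq.R}
|R^*-\sigma^*|\le C\e .
\end{equation}
If $\|\sigma^*\|_{L^\infty}\le\sqrt\e$, it follows that $|R^*|+|\e\dt R|\le C\sqrt\e$.

By Lemma \ref{lem.fun}(i) and the maximum principle, \eqref{eq.err2} is a Volterra equation in $L^\infty(\Omega)$ that is Lipschitz on bounded sets. So it has at most one bounded solution. If we truncate $h$ to $[-1,1]$ inside $\mu$ and $\cB$, it has a global bounded solution, which we still call $h$. This solution lies in $L^\infty(0,T;W^{2,p}\cap W^{1,p}_0)$, and
\begin{equation}\label{eq.sup}
\|h\|_{\infty,t}\le C_1\big(\sqrt\e+H(t)\big),\qquad
H(t):=\sup_{s\le t}\frac1\e\int_0^se^{-\kappa(s-s')/\e}\|h(s')\|_{L^\infty}\,ds' .
\end{equation}
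The function $H$ is continuous and $H(0)=0$.

\emph{Step 2: an $L^p$ estimate under (a).} To each state in the compact range of $(v,\beta)$, associate the constant $C_*$ of Proposition \ref{prop.frozen}. Choose $\eta_*$ with $C_*\eta_*(1+1/\kappa)=1/2$, and let $\delta_*$ be given by Lemma \ref{lem.fun}(iii), with $V=\|v\|_{L^\infty}+1$. Cover the range by finitely many of the open squares of half-width $\delta_*/3$ centred at these states. Let $\delta\le1$ be smaller than all these half-widths. We claim that, for small $\e$ and any $t_*\le T$,
\begin{equation}\label{eq.claim}
\|h\|_{\infty,t_*}\le\delta\quad\Longrightarrow\quad\|h\|_{p,t_*}+\|\Delta y\|_{p,t_*}\le C\|R^*\|_{p,t_*},
\end{equation}
with $C$ independent of $t_*$.

Choose $\ell>0$ and a finite smooth partition of unity $(\chi_i)$ on $\overline\Omega$, such that $v$ and $\beta$ oscillate by at most $\delta$ on each set $\operatorname{supp}\chi_i\times[t-\ell,t+\ell]$. Let $\e\le\ell\delta$ and $0\le t<t'\le\min(t+\ell,t_*)$. For each $i$, one of the finitely many states lies within $\delta_*$ of both inputs $(v+h,\beta)$ and $(v,\beta)$ on $\operatorname{supp}\chi_i\times[t-\ell,t']$. With this state, set $E:=\cN[v+h]-\cN[v]-\cA_*h$. The truncation is inactive, so \eqref{eq.err1} gives
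\[
\cA_*(\chi_ih)-\Delta(\chi_iy)=\chi_iR^*-\chi_iE-2\nabla\chi_i\cdot\nabla y-y\Delta\chi_i .
\]
On $\operatorname{supp}\chi_i$, Lemma \ref{lem.fun} bounds $|E|$ by $\eta_*(|h|+|h|_\kappa)$ during $(t,t')$, and by $C(|h|+|h|_\kappa)$ before $t$. The memory acts pointwise in $x$, so
\[
\|\chi_iE\|_{p,t'}\le\eta_*(1+1/\kappa)\|\chi_ih\|_{p,t'}+C\|h\|_{p,t}.
\]
Apply Proposition \ref{prop.frozen}, absorb the first term, and sum over $i$. The term $\|\nabla y\|_{p,t'}$ is at most a small multiple of $\|\Delta y\|_{p,t'}$ plus $C\|y\|_{p,t'}$. We obtain
\[
\|h\|_{p,t'}+\|\Delta y\|_{p,t'}\le C\big(\|R^*\|_{p,t'}+\|h\|_{p,t}+\|y\|_{p,t'}\big).
\]
Now $\|y\|_{p,t'}\le(\e+t'-t)\|h\|_{p,t'}+C\|h\|_{p,t}$. When $\e$ and $t'-t$ are below a fixed constant, the first of these terms is absorbed. A bounded number of steps in time proves \eqref{eq.claim}.

\emph{Step 3: (a) implies (b).} Let $t_*\le T$ be the largest time such that $C_1(\sqrt\e+H(t_*))\le\delta$. By \eqref{eq.sup}, the estimate in \eqref{eq.claim} holds. From $y=(1+\e\dt)e$ and $e(0)=0$ we get
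\[
\|\Delta e\|_{p,t_*}\le\|\Delta y\|_{p,t_*},\qquad\e\|\Delta h\|_{p,t_*}\le2\|\Delta y\|_{p,t_*}.
\]
The Gagliardo--Nirenberg inequality gives $\|h(s)\|_{L^\infty}\le C\e^{-n/2p}(\|h(s)\|_{L^p}+\e\|\Delta h(s)\|_{L^p})$. By H\"older's inequality in time,
\[
H(t_*)\le C\e^{-\frac{n+2}{2p}}\|R^*\|_{p,T}\le C\e^{\frac12-\frac{n+2}{2p}},
\]
which tends to zero. By continuity of $H$, $t_*=T$ for small $\e$, and the truncation is never active. Then \eqref{eq.claim} and \eqref{eq.R} give (b). The last assertion of the theorem is the Sobolev embedding for $p>n+2$.

\emph{Step 4: (b) implies (a).} Suppose that some state in the range of $(v,\beta)$ is not stable. If $K(0)=0$, set $\nu:=\e^{-1/2}$ and $k:=0$. Otherwise $i\omega K(i\omega)=-k^2$ for some $\omega>0$ and $k\ge0$, and we set $\nu:=\omega/\e$.

Fix $\eta>0$, and let $\delta$ be given by Lemma \ref{lem.fun}(iii). Choose a ball in $Q_T$ on which $(v,\beta)$ is within $\delta/2$ of this state. Let $\chi$ be a nonzero smooth function with $0\le\chi\le1$, supported in the concentric ball of half the radius. Set
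\[
e:=\frac{\sqrt\e}\nu\,\chi(x,t)\sin\gamma,\qquad\gamma:=\nu t+\frac{kx_1}{\sqrt\e},
\]
and \emph{define} $\sigma$ by \eqref{eq.err}. Then $h=\sqrt\e\,\chi\cos\gamma+O(\e)$, and by Lemma \ref{lem.fun}(ii),
\[
\cA_*h-\Delta y=\sqrt\e\,\chi\,\re\Big[(1+i\e\nu)\Big(K(i\e\nu)+\frac{k^2}{i\e\nu}\Big)e^{i\gamma}\Big]+O(\e)=O(\e).
\]
In the concentric ball of three quarters of the radius, Lemma \ref{lem.fun}(iii) applies for small $\e$. Outside it, $h=0$ and $|h|_\kappa$ is exponentially small. So \eqref{eq.err1} and \eqref{eq.R} give
\[
|\sigma^*|\le\eta(|h|+|h|_\kappa)+C_\eta\e\quad\text{on }Q_T .
\]
If $\eta$ is small, then $|\sigma^*|\le\sqrt\e$ for small $\e$, and (b) yields $\|h\|_{p,T}\le C\eta\|h\|_{p,T}+C_\eta\e$. But $\|h\|_{p,T}\ge c_\eta\sqrt\e$. Choosing $\eta$ with $C\eta\le1/2$ and letting $\e\to0$, we reach a contradiction.
\end{proof}

\subsection{The off-rate $\zeta(u)=1+|u|$}

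\begin{thm}\label{thm.abs}
If $\zeta(u)=1+|u|$, every state $(v_*,\beta_*)\in\RR\times(0,\infty)$ is stable. Hence, for this off-rate, statement (b) of Theorem \ref{thm.B} holds under Assumptions \ref{hyp.full} alone.
\end{thm}

\begin{proof}
We drop the stars. If $v=0$, then $K(\lambda)=\mu/(1+\lambda)$ and the state is stable. By symmetry we may assume $v>0$. Then $P=e^{-a-va^2/2}$, $\rho=\rho(0)P$ and $J_\lambda(a)=\int_0^ase^{-\lambda s}ds$. Set $q(\lambda):=\int PJ_\lambda\,da$, so that $\int r_\lambda\,da=-\rho(0)q/(1+\beta\hat P)$. Integrating \eqref{eq.lin} in age gives $K=-(\lambda+1+\beta)\int r_\lambda\,da$. Thus
\[
K(\lambda)=\rho(0)\,\frac{(\lambda+1+\beta)\,q(\lambda)}{1+\beta\hat P(\lambda)},\qquad
\lambda^2q(\lambda)=\hat P(0)-\hat P(\lambda)+\lambda\hat P'(\lambda).
\]
In particular $K(0)>0$. It remains to show that $K(i\omega)\notin i[0,\infty)$ for $\omega>0$.

Write $\hat P(i\omega)=A-iB$ and $q(i\omega)=q_1-iq_2$. With primes denoting $d/d\omega$,
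\[
\omega^2q_1=A-A(0)-\omega A',\qquad q_2=-(B/\omega)' .
\]
Since $e^{-\sqrt x}$ is completely monotone, $P$ is a positive mixture of Gaussians $e^{-\theta a^2}$. For such a Gaussian, the cosine transform is positive, and the sine transform divided by $\omega$ equals $\frac1{2\theta}\int_0^1e^{-\omega^2(1-s^2)/4\theta}ds$, which is positive and strictly decreasing. Hence $A$, $B$ and $q_2$ are positive.

Suppose that $q_1\le0$. Then $\arg q\in(-\pi,-\pi/2]$, while $\arg(i\omega+1+\beta)$ and $-\arg(1+\beta\hat P)$ both lie in $(0,\pi/2)$. So $\arg K\in(-\pi,\pi/2)$, as required.

Suppose that $q_1>0$. We show that $\re K>0$. It has the sign of
\[
q_1\big[(1+\beta)(1+\beta A)-\beta\omega B\big]+q_2\big[\omega(1+\beta A)+\beta(1+\beta)B\big]
>\beta\big[q_1(1-\omega B)+\omega Aq_2\big].
\]
This settles the case $\omega B\le1$. The equation $\da P=-(1+va)P$ gives $v\hat P'=(1+\lambda)\hat P-1$, that is, $vA'=B-\omega A$ and $vB'=1-A-\omega B$. Therefore
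\begin{align*}
v\omega^2q_1&=v(A-A(0))-\omega B+\omega^2A<\omega^2A,\\
v\omega^2q_2&=vB+\omega(\omega B+A-1)>\omega(\omega B-1).
\end{align*}
If $\omega B>1$, we deduce $q_1(\omega B-1)<A(\omega B-1)/v<\omega Aq_2$, which ends the proof.
\end{proof}

\begin{rem}
For this off-rate and a constant $\beta$, $F$ is an increasing bijection from $\RR$ onto $(-\beta,\beta)$, and the velocity solves $\dt F(v)=\Delta v+\dt\cS$. By the maximum principle, this equation stays uniformly parabolic as long as
\[
\|\Delta z_I+\cS(0)\|_{L^\infty}+\int_0^T\|\dt\cS\|_{L^\infty}\,dt<\beta .
\]
In that range, Assumption \ref{hyp.full}(iii) is the regularity that classical theory \cite{LSU} provides for smooth compatible data. The threshold $\beta$ is the tear-off load found in \cite{MO16} for a single adhesion point.
\end{rem}

\section{Parabolicity does not imply convergence}\label{sec.cex}

\subsection{An off-rate with an almost linear friction law}

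Let $\beta:=1/10$ and $b_0:=\beta/(1+\beta)=1/11$. Set
\[
\psi(u):=1-\tfrac65\cos u+\tfrac25\cos2u=\sum_jc_je^{iju},\qquad c_0=1,\quad c_{\pm1}=-\tfrac35,\quad c_{\pm2}=\tfrac15 ,
\]
so that $\frac3{20}\le\psi\le\frac{13}5$. (In this section $c_0$ is a Fourier coefficient.) Let $\chi$ be smooth and even, with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $R\ge1$ we define
\[
\zeta(u):=1+\chi(u/R)(\psi(u)-1).
\]

\begin{lem}\label{lem.lin}
If $R$ is large enough, then $\frac1{12}\le F'\le\frac1{10}$ on $\RR$.
\end{lem}

\begin{proof}
Since $F$ is odd, we take $v>0$. The function $W(u):=\int_0^u(\zeta-1)$ vanishes on $[0,R]$, and an integration by parts shows that it is bounded uniformly in $R$. Hence $|W(va)|/v\le Ca/R$. We have $P_v=e^{-a-W(va)/v}$. For $m_k:=\int a^kP_v\,da$, the change of variable $u=va$ gives
\[
v\,\partial_vm_k=-(k+1)m_k+\int a^k\big(a+W(va)/v\big)P_v\,da .
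\]
As $R\to\infty$, $m_k\to k!$ and $v\,\partial_vm_k\to0$, uniformly in $v$. Since $F=\beta vm_1/(1+\beta m_0)$, we obtain $F'\to b_0$ uniformly.
\end{proof}

We fix such an $R$ from now on.

\subsection{Periodic waves with a different mean force}

\begin{prop}\label{prop.wave}
There are $v_*,N,d>0$, a constant $f>F(v_*)$ and a $2\pi$-periodic function $\phi\in C^3$ such that the input $g(\tau)=v_*+N\phi'(N\tau)$ satisfies $\cF[g](\tau)=f+d\,\phi''(N\tau)$.
\end{prop}

\begin{proof}
We take a large integer $N$ and $v_*=N+\nu$, so that the oscillation resonates with the period of $\psi$. Let $C^k_0$ be the space of real $2\pi$-periodic $C^k$ functions with zero mean. Brackets $\av{\cdot}$ denote the mean over a period. For $\phi\in C^3_0$, set $Y(\theta):=\theta+\phi(\theta)$.

\emph{Step 1: the equation.} A bond born at the phase $N\tau=\alpha$ has, at the age $a$, the elongation and survival probability
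\[
U(a,\alpha)=\nu a+Y(\alpha+Na)-Y(\alpha),\qquad P_N(a,\alpha)=e^{-\int_0^a\zeta(U(s,\alpha))\,ds}.
\]
As a function of the phase $\theta$, the birth rate solves
\[
b_N(\theta)+\beta\int b_N(\theta-Na)P_N(a,\theta-Na)\,da=\beta .
\]
The integral operator has norm at most $\beta/\zeta_m=2/3$, so $b_N$ is given by a Neumann series. The quantities $\mu$, $\cF$ and $\cZ$ are the integrals in age of $b_NP_N$, $b_NP_NU$ and $b_NP_N\zeta(U)U$, evaluated at $\alpha=\theta-Na$. By \eqref{eq.id},
\[
\frac{d\cF}{d\theta}=\mu\,\Big(1+\frac\nu N+\phi'\Big)-\frac{\cZ}N=:\cT_N(\nu,\phi)\in C^0_0 ,
\]
and $\cT_N(\nu,0)=0$. We have to solve $\cT_N(\nu,\phi)=d\,\phi'''$, and then $f=\av{\cF}$. We set $f_N(\nu,\phi):=\av{\cF}/N$.

The elongation $U$ is affine in $(\nu,\phi)$, with differential of size $O(1+a)$ uniformly in $N$. All derivatives of $\zeta$ are bounded, and $P_N\le e^{-\zeta_ma}$. So $\cT_N$ and $f_N$ are smooth on $\RR\times C^3_0$, and their derivatives of each order are bounded on bounded sets, uniformly in $N$.

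\emph{Step 2: averaging.} On a bounded set of $(\nu,\phi)$, we have $\zeta(U)=\psi(U)$ for $a\ge C/N$, and $U/N\to a$. The mean value property of rapidly oscillating periodic functions gives
\[
P_N(a,\alpha)\longrightarrow P(a,\alpha):=\exp\Big(-\int_0^a\av{\psi(\nu s+Y(\cdot)-Y(\alpha))}\,ds\Big).
\]
Let $I:=\int\av{P(a,\cdot)}\,da$. By the same property, the constant $b:=\beta/(1+\beta I)$ solves the equation for $b_N$ up to $o(1)$, so that $b_N\to b$. It follows that $f_N$ and $\cT_N$ converge to
\begin{align*}
f_\infty(\nu,\phi)&:=b\int a\av{P(a,\cdot)}\,da,\\
\cT_\infty(\nu,\phi)(\theta)&:=bI\,(1+\phi'(\theta))-b\int a\,\av{P(a,\cdot)\,\psi(\nu a+Y(\theta)-Y(\cdot))}\,da .
\end{align*}
These limits are uniform on bounded sets, because the functions being averaged are equicontinuous. By the bounds of Step 1 and interpolation, all derivatives converge uniformly on bounded sets as well.

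\emph{Step 3: bifurcation.} At $\phi=0$ we have $P=e^{-a}$, $I=1$ and $b=b_0$. In the direction $e^{ij\theta}$, $j\ne0$, the variation of $P$ is
\begin{equation}\label{eq.dP}
ij\,c_j\,e^{ij\alpha}e^{-a}\int_0^ae^{-ij\nu s}ds .
\end{equation}
It has zero mean in $\alpha$, so $I$, $b$ and $f_\infty$ do not vary to first order. The variation of $\av{P\psi}$ is
$ij\,e^{ij\theta}e^{-a}\big(c_j^2\int_0^ae^{ij\nu s}ds-c_je^{ij\nu a}\big)$. Hence
\[
D_\phi\cT_\infty(\nu,0)\,e^{ij\theta}=ij\,b_0\Lambda_j(\nu)\,e^{ij\theta},\qquad
\Lambda_j(\nu):=1+\frac{c_j-c_j^2(2-ij\nu)}{(1-ij\nu)^2}.
\]
With our coefficients,
\[
\Lambda_1(0)=-\tfrac8{25},\qquad\Lambda_1'(0)=-\tfrac{57}{25}\,i,\qquad\Lambda_2(0)=\tfrac{28}{25},\qquad\Lambda_j\equiv1\ \text{ for }j\ge3 .
\]
We look for $\phi=s(\sin+\varphi)$, where $\varphi\in C^3_0$ has no harmonics $\pm1$. The equation becomes
\[
s^{-1}\cT_N\big(\nu,s(\sin+\varphi)\big)-d\,(\sin+\varphi)'''=0\quad\text{in }C^0_0 ,
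\]
and it extends smoothly to $s=0$. For $(s,N)=(0,\infty)$, the left-hand side multiplies the $j$-th harmonic of $\sin+\varphi$ by $ij\,(b_0\Lambda_j(\nu)+dj^2)$. So it vanishes at $(\varphi,\nu,d)=(0,0,8b_0/25)$.

The differential with respect to $(\varphi,\nu,d)$ at this point is invertible. Indeed, on the harmonics $|j|\ge2$ it is an injective compact perturbation of $-d\,\partial_\theta^3$. On the first harmonic it acts through the map $(\dot\nu,\dot d)\mapsto b_0\Lambda_1'(0)\dot\nu+\dot d$, which is an isomorphism from $\RR^2$ onto $\mathbb C$. The implicit function theorem gives solutions $(\varphi,\nu,d)$, with $d>0$, that depend continuously on $(s,1/N)$ near $(0,0)$.

\emph{Step 4: the mean force.} For every $\nu$ we have $f_\infty(\nu,0)=b_0$, and $D_\phi f_\infty(\nu,0)=0$ by \eqref{eq.dP}. Along the branch $N=\infty$, Taylor's formula gives
\[
f_\infty=b_0+Qs^2+o(s^2),\qquad Q:=\tfrac12D_\phi^2f_\infty(0,0)[\sin,\sin].
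\]
To find the sign of $Q$, take $\nu=0$ and $\phi=s\sin$. Then $P=e^{-a\bar\psi(\alpha)}$, where $\bar\psi(\alpha):=\av{\psi(Y(\cdot)-Y(\alpha))}$. Since $\av{e^{iY}}=-s/2+O(s^2)$ and $\av{e^{2iY}}=O(s^2)$,
\[
\av{\bar\psi}=\sum_jc_j|\av{e^{ijY}}|^2=1-\tfrac3{10}s^2+O(s^3).
\]
By Jensen's inequality,
\[
I=\av{\bar\psi^{-1}}\ge1+\tfrac3{10}s^2+O(s^3),\qquad
f_\infty=\frac{\beta\av{\bar\psi^{-2}}}{1+\beta I}\ge\frac{\beta I^2}{1+\beta I}.
\]
The last function of $I$ is increasing, and has the value $b_0$ and a positive derivative at $I=1$. So $Q>0$.

Fix a small $s>0$ for which $f_\infty>b_0$ on the branch. As $N\to\infty$, $f/N$ tends to this value, while $F(N+\nu)/N=f_N(\nu,0)\to b_0$. So $f>F(v_*)$ for large $N$.
\end{proof}

\subsection{The counterexample and concluding remarks}

\begin{thm}\label{thm.C}
Let $\Omega=(0,1)$, and let $\beta$ and $\zeta$ be as above, so that $\frac1{12}\le F'\le\frac1{10}$ on $\RR$. There are data satisfying Assumptions \ref{hyp.data}, and solutions $z_\e$ of \eqref{eq.z}--\eqref{eq.rho}, that converge uniformly on $Q_T$ to a smooth function which does not solve \eqref{eq.lim}.
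\end{thm}

\begin{proof}
Let $J:=[1/3,2/3]$, and let $\chi_0\in C_c^\infty(0,1)$ equal $1$ on $J$. Let $\chi_\e\in C_c^\infty(J)$ equal $1$ except within a distance $\sqrt\e$ of $\partial J$, with $|\chi_\e^{(k)}|\le C\e^{-k/2}$ for $k\le2$. With the objects of Proposition \ref{prop.wave}, set, for all $t\in\RR$,
\[
z_\e(x,t):=v_*t\,\chi_0(x)+\e\,\chi_\e(x)\,\phi\Big(\frac{Nt}\e+x\sqrt{\frac d\e}\Big),\qquad
\cS_\e:=\cF[\dt z_\e]-\partial_x^2z_\e .
\]
Let $\rho_\e$ be the density associated with the input $\dt z_\e$, and take $z_p$ and $\rho_I$ to be the past and initial values of this pair. It then solves \eqref{eq.z}--\eqref{eq.rho}. Assumptions \ref{hyp.data}(i) and (ii) hold, with $z_I=0$ and $\pi_\e\le C\sqrt\e$.

On the inner part of $J$, where $\chi_\e\equiv1$, Proposition \ref{prop.wave} gives $\cS_\e=f$. Outside $J$ the velocity is constant in time. So, except on two intervals of length $\sqrt\e$, $\cS_\e$ coincides with
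\[
\cS:=F(v_*\chi_0)-v_*t\,\chi_0''+(f-F(v_*))\mathbf 1_J .
\]
On these two intervals $\cS_\e$ and $\e\dt\cS_\e$ are bounded. This proves Assumption \ref{hyp.data}(iii). Finally, $z_\e$ converges uniformly to $z_*:=v_*t\chi_0$, and
\[
F(\dt z_*)-\partial_x^2z_*-\cS=(F(v_*)-f)\mathbf 1_J\ne0 .\qedhere
\]
\end{proof}

In this example \eqref{eq.lim} does have a unique solution with bounded velocity, because the velocity solves a uniformly parabolic equation with bounded data \cite{LSU}. So the smallness condition in Theorem \ref{thm.A} cannot be dropped. The load depends on $\e$ only to accommodate the Dirichlet condition. On the circle $\RR/\mathbb Z$ one can take $\chi_0=\chi_\e=1$ and the constant load $f$, along the sequence $\e=d/(2\pi j)^2$. Taking $s=0$ in Step 3 of Proposition \ref{prop.wave} also gives a state with $iNK(iN)=-d$, which is not stable although $F'>0$.

Some questions are left open. Theorem \ref{thm.B} requires prepared data and a regular limit solution. We do not know whether, for $\zeta(u)=1+|u|$, convergence holds for arbitrary initial layers, nor what happens when the limit velocity blows up. Vanishing on-rates, which lead to the detachment observed numerically in \cite{MO18}, are not covered either.

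\end{document}
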